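\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\dott}{\, \cdot\,}
\newcommand{\Real}{\mathbb R}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Lipschitz estimate for the HS equation]{A short proof of the Lipschitz estimate for the Hunter--Saxton equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35Q53, 35B35; Secondary: 35A02}
\keywords{Hunter--Saxton equation, Lipschitz metric, conservative solution, mollification}

\begin{abstract}
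Carrillo, Grunert, and Holden showed that conservative solutions of the Hunter--Saxton equation are Lipschitz stable in a metric built from the pseudo inverse of the energy measure. We give a short proof that starts from the weak formulation and needs neither the Lagrangian semigroup nor relabeling. A single mollification shows that the graph of the solution and its cumulative energy, with the jumps filled in, moves by an explicit affine map. The solution formula, the Lipschitz estimate with its best constant, and the uniqueness of conservative solutions are read off from this map.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the stability of conservative solutions of the Hunter--Saxton (HS) equation \cite{HS} on the line. In integrated form, and together with the balance of energy, the equation reads
\begin{subequations}\label{eq:HS}
\begin{align}
u_t+\tfrac12(u^2)_x&=\tfrac12F-\tfrac14C, \label{eq:HS1}\\
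\mu_t+(u\mu)_x&=0. \label{eq:HS2}
\end{align}
\end{subequations}
Here $\mu(t)$ is a finite nonnegative measure with absolutely continuous part $u_x^2\,dx$, and
\begin{equation*}
F(t,x)=\mu(t,(-\infty,x)),\qquad C=\mu(t,\Real).
\end{equation*}
Thus the right-hand side of \eqref{eq:HS1} equals $\frac14\int_{-\infty}^xd\mu-\frac14\int_x^\infty d\mu$ for almost every $x$. The measure is needed because energy may concentrate on a null set. For instance, all the functions
\begin{equation}\label{eq:kink}
u_\alpha(t,x)=\max\Big\{-\frac\alpha4t,\ \min\Big\{\frac{2x}{t},\frac\alpha4t\Big\}\Big\},\qquad \alpha\ge0,
\end{equation}
are solutions that vanish at $t=0$, and only $\mu(0)=\alpha\delta_0$ tells their data apart.

Global weak solutions go back to Hunter and Zheng \cite{HZ} and Zhang and Zheng \cite{ZZ}. Changes of variables adapted to the energy were used in \cite{BC,BZZ}. On the line, Bressan, Holden, and Raynaud \cite{BHR} constructed a semigroup of conservative solutions in Lagrangian coordinates, together with a Lipschitz metric; see also Nordli \cite{N}. Carrillo, Grunert, and Holden \cite{CGH} then found an explicit metric, related to the Wasserstein distance \cite{V}. For $0<\eta<C$ let
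\begin{equation}\label{eq:chi}
\chi(t,\eta)=\sup\{x\mid F(t,x)<\eta\},\qquad \U(t,\eta)=u(t,\chi(t,\eta)),
\end{equation}
and rescale to $0<\eta<1$ by $\hat\chi(t,\eta)=\chi(t,C\eta)$ and $\hat\U(t,\eta)=\U(t,C\eta)$. Their distance is
\begin{equation}\label{eq:d}
d((u_1,\mu_1),(u_2,\mu_2))=\|\hat\U_1-\hat\U_2\|_{L^\infty(0,1)}+\norm{\hat\chi_1-\hat\chi_2}_{L^1(0,1)}+\abs{C_1-C_2}.
\end{equation}
They proved that
\begin{equation}\label{eq:ode}
\chi_t=\U,\qquad \U_t=\tfrac12\eta-\tfrac14C,
\end{equation}
and deduced that $d$ grows by at most the factor $1+t+\frac18t^2$.

The work lies in justifying \eqref{eq:ode} across wave breaking. The proof in \cite{CGH} rests on the Lagrangian semigroup, the maps between Eulerian and Lagrangian variables, and invariance under relabeling. A separate estimate keeps $\chi(t,\dott)$ integrable. That every weak conservative solution is given by the Lagrangian formulas was shown later by Grunert and Holden \cite{GH} and by Gao, Liu, and Wong \cite{GLW}; see Gao and Liu \cite{GL} for a recent extension. These uniqueness proofs pass to the variable $x+F(t,x)$, as in Bressan, Chen, and Zhang \cite{BCZ}, in order to select among the many characteristics of the non-Lipschitz field $u$.

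Our aim is to obtain \eqref{eq:ode} directly from \eqref{eq:HS}. For a smooth solution we have $F_t+uF_x=0$, so along a characteristic the triple $(x,w,\eta)=(x,u,F)$ solves
\begin{equation}\label{eq:lin}
\dot x=w,\qquad \dot w=\tfrac12\eta-\tfrac14C,\qquad \dot\eta=0.
\end{equation}
The flow of this system is the group of affine maps
\begin{equation*}
A_t(x,w,\eta)=\Big(x+tw+\frac{t^2}4\Big(\eta-\frac C2\Big),\ w+\frac t2\Big(\eta-\frac C2\Big),\ \eta\Big).
\end{equation*}
For a weak solution we do the same calculation with the mollified $u$ and $F$, moving with the local average of $u$ with respect to $dx+d\mu$. With this velocity \eqref{eq:lin} holds up to errors that vanish by the Cauchy--Schwarz inequality, even where $\mu$ has atoms or gaps.

The ingredients are familiar. Mollifying a transport equation and estimating a commutator is the method of DiPerna and Lions \cite{DL}, and our quadratic remainder is of the type used by Constantin, E, and Titi \cite{CET}. Dafermos \cite{Daf} averages over a thin strip to follow $u$ along characteristics. Dividing the mollified flux by the mollified density is a standard regularization of the continuity equation \cite[Sec.~8.1]{AGS}, and the weight $dx+d\mu$ is suggested by the variable $x+F$ of \cite{BHR,BCZ}. The formula for $A_t$ is the explicit Lagrangian solution in \cite{BHR}. What we add is the combination of these devices in \eqref{eq:v}--\eqref{eq:approx} below.

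\medskip
We obtain both theorems of \cite{CGH}, whose numbering we take from the arXiv version. Theorem~\ref{thm:formula} contains \eqref{eq:ode} and the solution formula \cite[Thm.~2.9]{CGH}, with a small correction when $\chi$ has jumps. Theorem~\ref{thm:main} is the Lipschitz estimate \cite[Thm.~2.11]{CGH}, with the best constant. Both hold for every weak conservative solution, and no result from the papers above enters their proofs. As in \cite{CGH}, the theorems concern a given solution; for existence we refer to \cite{BHR,N}.

\section{The Lipschitz estimate for the Hunter--Saxton equation}

An example shows which object to follow in time.

\begin{example}\label{ex:two}
Take $(u_0,\mu_0)=(0,\delta_0+2\delta_1)$, as in \cite[Ex.~2.14]{CGH}. For $t>0$ the curve $x\mapsto(x,u(t,x),F(t,x))$ is polygonal, with corners
\begin{equation*}
(-\tfrac38t^2,-\tfrac34t,0),\quad(-\tfrac18t^2,-\tfrac14t,1),\quad(1-\tfrac18t^2,-\tfrac14t,1),\quad(1+\tfrac38t^2,\tfrac34t,3).
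\end{equation*}
It is the image under $A_t$ of the staircase obtained from the curve at $t=0$ by filling in its two jumps. The function $\chi(t,\dott)$ jumps across the segment at height $\eta=1$, and this segment moves rigidly.
\end{example}

We use the following notion of solution.

\begin{definition}\label{def:sol}
Let $\D$ be the set of pairs $(u,\mu)$, where $u$ is a bounded continuous function on $\Real$ with $u_x\in L^2(\Real)$, and $\mu$ is a finite nonnegative Radon measure with absolutely continuous part $u_x^2\,dx$. A \emph{conservative solution} is a family $(u(t),\mu(t))\in\D$, $t\ge0$, such that\\[1mm]
(i) $u$ is continuous and bounded on $[0,T]\times\Real$ for every $T$;\\[1mm]
(ii) $t\mapsto\int\phi\,d\mu(t)$ is continuous for every bounded continuous $\phi$, and the total energy $C$ is constant;\\[1mm]
(iii) \eqref{eq:HS} holds in the sense of distributions on $(0,\infty)\times\Real$.
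\end{definition}

The solutions considered in \cite{CGH} have these properties, see \cite[Thm.~3.5]{N} and \cite[Sec.~2]{GH}. Remark~\ref{rem:semigroup} also treats them without appeal to this fact.

Fix a conservative solution. Its \emph{completed graph} at time $t$ is
\begin{equation*}
\Gamma(t)=\{(x,u(t,x),\eta)\mid x\in\Real,\ F(t,x)\le\eta\le F(t,x+)\}.
\end{equation*}
We claim that
\begin{equation}\label{eq:claim}
\Gamma(t)=A_t\Gamma(0),\qquad t\ge0.
\end{equation}
Since $A_{-t}=A_t^{-1}$, it suffices to show that $A_{t-s}P\in\Gamma(t)$ whenever $s,t\ge0$ and $P\in\Gamma(s)$.

\medskip
\emph{Mollification.} Let $\rho\ge0$ be smooth, supported in $[-1,1]$, and of integral one. Put $\rho_\eps(x)=\eps^{-1}\rho(x/\eps)$, and write $f^\eps=\rho_\eps*f$ for convolution in $x$ only. Test \eqref{eq:HS1} with $z\mapsto\rho_\eps(x-z)$ and \eqref{eq:HS2} with $z\mapsto\int_{-\infty}^{x-z}\rho_\eps$. The second function is admissible, because cutting it off at distance $R$ adds a flux of size $O(C\sup\abs u/R)$. We get
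\begin{equation}\label{eq:moll}
u^\eps_t=-\tfrac12\rho_\eps'*u^2+\tfrac12F^\eps-\tfrac14C,\qquad F^\eps_t=-(u\mu)^\eps,\qquad F^\eps_x=\mu^\eps.
\end{equation}
By (i) and (ii), the functions $u^\eps$, $(u^2)^\eps$, $F^\eps$, $(u\mu)^\eps$ and their $x$-derivatives are continuous in $(t,x)$. Hence $u^\eps$ and $F^\eps$ are $C^1$, and \eqref{eq:moll} holds pointwise. Define the velocity
\begin{equation}\label{eq:v}
v=\frac{u^\eps+(u\mu)^\eps}{1+\mu^\eps}.
\end{equation}
It is continuous, smooth in $x$, and bounded on each strip $[0,T]\times\Real$. So its integral curves $\dot y_\eps=v(t,y_\eps)$ exist for all $t\ge0$.

\medskip
\emph{The approximate linear system.} Along such a curve put $U_\eps(t)=u^\eps(t,y_\eps(t))$ and $H_\eps(t)=F^\eps(t,y_\eps(t))$. The chain rule and \eqref{eq:moll} give
\begin{equation}\label{eq:approx}
\dot y_\eps=U_\eps+a_\eps,\qquad \dot U_\eps=\tfrac12H_\eps-\tfrac14C+b_\eps,\qquad \dot H_\eps=-a_\eps,
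\end{equation}
where
\begin{equation*}
a_\eps=(v-u^\eps)(t,y_\eps),\qquad b_\eps=-\frac12\int_\Real\rho_\eps'(y_\eps-z)\big(u(t,z)-v(t,y_\eps)\big)^2\,dz.
\end{equation*}
Indeed, $\dot H_\eps=v\mu^\eps-(u\mu)^\eps=u^\eps-v$ by \eqref{eq:v}. For $\dot U_\eps$ we completed the square in $-\frac12\rho_\eps'*u^2+v\,(\rho_\eps'*u)$, using $\int\rho_\eps'=0$.

To estimate the errors, let
\begin{equation*}
\omega_\eps(t)=\sup_{x}\int_{x-\eps}^{x+\eps}u_x^2(t,z)\,dz\le C.
\end{equation*}
For each $t$ we have $\omega_\eps(t)\to0$ as $\eps\to0$, since $u_x^2(t,\dott)$ is integrable. By the Cauchy--Schwarz inequality, the values of $u(t,\dott)$ on $[x-\eps,x+\eps]$ lie in an interval of length $(2\eps\,\omega_\eps(t))^{1/2}$. Both $u^\eps(t,x)$ and $v(t,x)$ are averages of these values, so they lie in the same interval. Therefore
\begin{equation*}
\abs{a_\eps(t)}\le(2\eps C)^{1/2},\qquad \abs{b_\eps(t)}\le\frac12\cdot\frac{\norm{\rho'}_{L^1}}{\eps}\cdot2\eps\,\omega_\eps(t)=\norm{\rho'}_{L^1}\omega_\eps(t).
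\end{equation*}
By dominated convergence, $a_\eps$ and $b_\eps$ tend to zero in $L^1(0,T)$ for every $T$, whichever integral curves we choose.

\medskip
\emph{The limit.} Let $P=(x,u(s,x),\eta)\in\Gamma(s)$. As $F(s,\dott)$ is nondecreasing,
\begin{equation*}
F^\eps(s,x-\eps)\le F(s,x)\le\eta\le F(s,x+)\le F^\eps(s,x+\eps).
\end{equation*}
We can thus choose the integral curve so that $\abs{y_\eps(s)-x}\le\eps$ and $H_\eps(s)=\eta$. Then $(y_\eps,U_\eps,H_\eps)(s)\to P$. Integrating the equations \eqref{eq:approx} from the last to the first, we find that $(y_\eps,U_\eps,H_\eps)(t)\to A_{t-s}P$ for every $t\ge0$. On the other hand,
\begin{equation*}
\abs{U_\eps-u(t,y_\eps)}\le(2\eps C)^{1/2},\qquad F(t,y_\eps-\eps)\le H_\eps\le F(t,y_\eps+\eps).
\end{equation*}
Since $u(t,\dott)$ is continuous and $F(t,\dott)$ is nondecreasing and left continuous, the limit belongs to $\Gamma(t)$. This proves \eqref{eq:claim}.

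\medskip
To read off $\chi$ and $\U$, we cut $\Gamma(t)$ at height $\eta$. Assume $C>0$. For $0<\eta<C$, the definition \eqref{eq:chi} gives
\begin{equation}\label{eq:galois}
F(t,x+)\ge\eta\iff x\ge\chi(t,\eta),\qquad F(t,x)\le\eta\iff x\le\chi(t,\eta+).
\end{equation}
The interior of the interval $[\chi(t,\eta),\chi(t,\eta+)]$ carries no energy, so $u(t,\dott)$ is constant on this interval. Hence the section of $\Gamma(t)$ at height $\eta$ is the segment
\begin{equation}\label{eq:segment}
[\chi(t,\eta),\chi(t,\eta+)]\times\{\U(t,\eta)\}.
\end{equation}
In the same way, the sections of $\Gamma(0)$ at heights $0$ and $C$ are $(-\infty,x_-]\times\{u_0(x_-)\}$ and $[x_+,\infty)\times\{u_0(x_+)\}$, where $x_-=\chi(0,0+)$ and $x_+=\chi(0,C-)$. Each is empty if its endpoint is infinite. The map $A_t$ preserves heights and acts on each of these sections as a translation, so it takes left endpoints to left endpoints. We have proved the following result.

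\begin{theorem}\label{thm:formula}
A conservative solution satisfies $\Gamma(t)=A_t\Gamma(0)$, and is therefore determined by its initial data $(u_0,\mu_0)$. If $C>0$, then for all $t\ge0$ and $0<\eta<C$,
\begin{subequations}\label{eq:formula}
\begin{align}
\chi(t,\eta)&=\chi(0,\eta)+t\,\U(0,\eta)+\frac{t^2}4\Big(\eta-\frac C2\Big),\\
\U(t,\eta)&=\U(0,\eta)+\frac t2\Big(\eta-\frac C2\Big).
\end{align}
\end{subequations}
The graph of $u(t,\dott)$ is the union of the segments \eqref{eq:segment}, whose lengths do not depend on $t$, and of the rays
\begin{gather*}
\big(-\infty,\ x_-+tu_0(x_-)-\tfrac C8t^2\big]\times\big\{u_0(x_-)-\tfrac C4t\big\}\quad\text{if $x_->-\infty$},\\
\big[x_++tu_0(x_+)+\tfrac C8t^2,\ \infty\big)\times\big\{u_0(x_+)+\tfrac C4t\big\}\quad\text{if $x_+<\infty$}.
\end{gather*}
\end{theorem}

If $\chi(0,\dott)$ is continuous on $(0,C)$, the segments are points, and this is the parametrization of the graph in \cite[Thm.~2.9]{CGH}. Otherwise the segments must be added to that parametrization, as Example~\ref{ex:two} shows.

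We turn to the metric. Let $\D_1$ consist of the pairs $(u,\mu)\in\D$ with $C>0$ and
\begin{equation}\label{eq:moment}
\int_{-\infty}^0F(x)\,dx+\int_0^\infty(C-F(x))\,dx<\infty,
\end{equation}
together with the pair $(0,0)$, for which we set $\hat\chi=\hat\U=0$. This includes all data in \cite[Thm.~2.11]{CGH}, since $u_0\in H^1(\Real)$ is assumed there, and then $C=0$ forces $u_0=0$.

\begin{theorem}\label{thm:main}
The function $d$ in \eqref{eq:d} is a metric on $\D_1$. Conservative solutions $(u_j,\mu_j)$, $j=1,2$, with data $(u_{0,j},\mu_{0,j})\in\D_1$ remain in $\D_1$, and for all $t\ge0$,
\begin{equation*}
d((u_1(t),\mu_1(t)),(u_2(t),\mu_2(t)))\le K(t)\,d((u_{0,1},\mu_{0,1}),(u_{0,2},\mu_{0,2})),
\end{equation*}
where
\begin{equation*}
K(t)=\max\Big\{1+t,\ 1+\frac t4+\frac{t^2}{16}\Big\}\le1+t+\frac18t^2.
\end{equation*}
\end{theorem}

\begin{proof}
By \eqref{eq:galois}, $\mu$ is the image under $\chi$ of Lebesgue measure on $(0,C)$. By Fubini's theorem, the left-hand side of \eqref{eq:moment} equals $\int\abs x\,d\mu=\norm\chi_{L^1(0,C)}$. Thus $d$ is finite on $\D_1$. It is clearly symmetric and obeys the triangle inequality. If $d=0$, then $\mu_1=\mu_2$. If this measure is zero, both pairs are $(0,0)$. If not, then $u_1=u_2$ $\mu_1$-almost everywhere, hence on the support of $\mu_1$ by continuity. Both functions are constant on each component of the complement of the support, so $u_1=u_2$.

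For $0<\eta<1$, \eqref{eq:formula} reads
\begin{equation*}
\hat\chi(t,\eta)=\hat\chi(0,\eta)+t\,\hat\U(0,\eta)+\frac{t^2}4C\Big(\eta-\frac12\Big),\qquad
\hat\U(t,\eta)=\hat\U(0,\eta)+\frac t2C\Big(\eta-\frac12\Big).
\end{equation*}
This also holds for the data $(0,0)$, whose solution is zero by \eqref{eq:claim}. Since $\hat\chi(t,\dott)-\hat\chi(0,\dott)$ is bounded, the solution stays in $\D_1$. Now subtract the formulas for the two solutions, and write $\Delta$ for the difference. As $\sup\abs{\eta-\frac12}=\frac12$ and $\int_0^1\abs{\eta-\frac12}d\eta=\frac14$, the distance at time $t$ is at most
\begin{equation*}
\norm{\Delta\hat\chi(0,\dott)}_{L^1}+(1+t)\|\Delta\hat\U(0,\dott)\|_{L^\infty}+\Big(1+\frac t4+\frac{t^2}{16}\Big)\abs{\Delta C}.\qedhere
\end{equation*}
\end{proof}

\begin{remark}\label{rem:semigroup}
If one \emph{defines} the conservative solution by the semigroup of \cite{BHR,N}, as in \cite{CGH}, then \eqref{eq:claim} can be checked at once, again without relabeling. In that definition $(u(t),\mu(t))\in\D$ is given by
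\begin{equation*}
u(t,y(t,\xi))=U(t,\xi),\qquad \mu(t)=y(t,\dott)_\#(H_\xi\,d\xi),
\end{equation*}
where $(y,U,H)(t,\xi)=A_t\big((y,U,H)(0,\xi)\big)$. Here $H$ is Lipschitz and nondecreasing with $H(-\infty)=0$, and $y(t,\dott)$ is continuous, nondecreasing, and onto. The preimage of $x$ under $y(t,\dott)$ is an interval $[\xi_-,\xi_+]$, and $F(t,x)=H(\xi_-)$, $F(t,x+)=H(\xi_+)$. So $\Gamma(t)$ is the range of $(y,U,H)(t,\dott)$, which gives \eqref{eq:claim}. The rest of our argument uses only \eqref{eq:claim} and $(u(t),\mu(t))\in\D$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:formula} reproves the uniqueness theorem of \cite{GH}, and also that of \cite{GLW} if the term $-\frac14C$ is dropped from \eqref{eq:HS1} and \eqref{eq:lin}. The definitions in those papers also require $u$ to be H\"older continuous in $(t,x)$ and $\mu(t)$ to be absolutely continuous for almost every $t$. Neither is needed here, and the relation between $u$ and $\mu$ was used only through the inequality $u_x^2\,dx\le\mu$.
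\end{remark}

Our last example shows that $K(t)$ cannot be lowered on $\D_1$.

\begin{example}
For $c\in\Real$ and $\alpha>0$, the data $(c,\alpha\delta_0)$ have the solution $c+u_\alpha(t,x-ct)$, with $u_\alpha$ as in \eqref{eq:kink}. For this solution,
\begin{equation*}
\hat\chi(t,\eta)=ct+\frac{t^2}4\alpha\Big(\eta-\frac12\Big),\qquad \hat\U(t,\eta)=c+\frac t2\alpha\Big(\eta-\frac12\Big).
\end{equation*}
The distance between two such solutions grows exactly by the factor $1+t$ if they differ only in $c$, and exactly by the factor $1+\frac t4+\frac{t^2}{16}$ if they differ only in $\alpha$.
\end{example}

\end{document}
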